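\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H}

\title{VACUA AND THEIR STABILITY IN (DE)CONSTRUCTED DIMENSIONS FROM NONCOMMUTATIVE GEOMETRY, FOR ALL SIZES AND RANKS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This report first recalls the link potential that Dai and Song obtained from noncommutative geometry (NCG) for the Arkani-Hamed, Cohen, Georgi (ACG) model. They compared the energies of its solutions for $U(1)^3$ and $U(1)^4$. The potential is then minimized exactly for $U(m_0)\times\cdots\times U(m_{N-1})$, with any number of sites, any ranks and any couplings for which the quartic part is positive. The phase transition reported for $N=4$ does not exist. Inhomogeneous vacua do occur, for unequal ranks or beyond a threshold in the couplings, and they are given in closed form. On the ACG side of this threshold the tachyons of every classical solution are counted, and every local minimum is shown to be global. The last statement is proved on an arbitrary finite graph, and the threshold is sharp.
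\end{abstract}

\section{ACG model with dynamical links}

\subsection{Motivations}

In (de)construction \cite{ACG}, a latticized extra dimension is built from the expectation values of link fields in a four-dimensional gauge theory. Its shape is therefore decided by a scalar potential. One needs to know which configuration is the \underline{global minimum}, and whether the system can be trapped in a \underline{false vacuum} with another geometry.

Dai and Song \cite{DS} took this potential to be a noncommutative Yang--Mills action on $\Z_N$. For abelian sites they found a constant solution (the ACG phase) and an inhomogeneous one built from Chebyshev polynomials. They compared the two for $N=3,4$, and concluded that the second is the vacuum for $N=4$ at strong coupling. We solve the classical vacuum problem for all $N$ and all unitary site groups. In particular we correct that conclusion and find where Chebyshev profiles really are vacua.

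\subsection{Pictures}

Put a group $U(m_i)$ on each site $i\in\Z_N$, $N\geq3$, and a complex matrix $\omega_i:\C^{m_i}\to\C^{m_{i+1}}$ on each link. A rank $m_i=0$ is allowed and opens the ring into a chain. The potential, Eq.~(\ref{V}) below, has a mass parameter $\beta$ and two quartic couplings $\alpha,\gamma$. The model of \cite{DS} has $m_i=1$ and $\gamma=1$.

Draw $m_i$ points above site $i$. {\bf The ranks and the sign of $\gamma$ determine a wiring of these points into paths and cycles, and a vacuum is obtained by solving an abelian problem on each of them.} There are two regimes.
\begin{itemize}
\item For $\alpha+4\gamma>0$, each cycle carries the ACG profile and each path a Chebyshev profile. The vacuum is unique up to gauge transformations and a Wilson line (Theorem~\ref{T1}). The tachyons of any solution can be counted from a diagram (Theorem~\ref{T3}), and there are no false vacua (Theorem~\ref{T4}).
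\item For $\alpha+4\gamma<0$, the paths and cycles break into dimers with at most one kink each, except for short odd cycles (Theorem~\ref{T2}). For every such coupling some ring has a false vacuum.
\end{itemize}

NCG was brought into the ACG model by Alishahiha \cite{Ali}. Vacua of a single bifundamental scalar are treated in \cite{Li}. Carone, Erlich and Glover \cite{CEG} studied chains of equal rank whose potentials contain the operators used here, and checked non-abelian local stability numerically. Our equation of motion is a relation of the type studied by Arnlind et al.\ \cite{Arn}, and Lemma~\ref{L2} is a case of their classification into loops and strings. What is added here is the comparison of energies and the stability analysis.

At $\alpha=0$ the quartic term is the square of a moment map, whose Morse theory is due to Kirwan and Ness, and for quivers to Harada and Wilkin \cite{KN}. The layers and crossings that appear below for $\gamma>0$ are familiar from orbits of type $A$ quivers \cite{AD}. For $\alpha>0$ the potential is no longer of that form, and we use different arguments. To our knowledge Theorems~\ref{T1}--\ref{T4} are new.

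\section{Noncommutative Yang--Mills vacua on cyclic groups}

\subsection{Dirac operator with matrix links}

Let $X=\bigoplus_i\omega_i$ act on $\Hs=\bigoplus_i\C^{m_i}$, and put
\[
A=X^\dagger X,\qquad B=XX^\dagger .
\]
Their blocks $A_i=\omega_i^\dagger\omega_i$ and $B_i=\omega_i\omega_i^\dagger$ act at sites $i$ and $i+1$, and have the same nonzero eigenvalues. With a fermionic oscillator $\eta,\eta^\dagger$ and $\eta\wedge\eta^\dagger=\frac12[\eta,\eta^\dagger]$, the Dirac operator and field strengths of \cite{DS} become
\[
\mathcal D=X\eta^\dagger+X^\dagger\eta,\qquad
F_1=A\,\eta\eta^\dagger+B\,\eta^\dagger\eta,\qquad
F_2=(A-B)\,\eta\wedge\eta^\dagger .
\]
The potential, including the linear Sitarz term, is
\begin{equation}\label{V}
V=\Tr\Big(\gamma F_2^2+\frac\alpha4F_1^2-\frac\beta2F_1\Big)
=\frac s2\Tr A^2-\gamma\Tr AB-\beta\Tr A,\qquad s:=\alpha+2\gamma .
\end{equation}
For $m_i=1$ and $\gamma=1$ it is twice the potential $V_{III}$ of \cite{DS}. For $N>4$ it is the most general renormalizable single-trace potential with site-independent couplings.

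We have $0\le\Tr AB\le\Tr A^2$. On a closed ring the two bounds are attained by a single nonzero link and by a constant link of rank one. So the quartic part is positive definite exactly when $\alpha>0$ and $s>0$, which we assume. If $\beta\le0$ the vacuum is $X=0$, and if $\gamma=0$ the links decouple. From now on $\beta>0$ and $\gamma\ne0$.

\subsection{Reduction to paths and cycles}

Define a graph $\Gamma$ with vertices $(i,k)$, $1\le k\le m_i$. For $k\le\min(m_i,m_{i+1})$ draw the arrow
\begin{equation}\label{wiring}
(i,k)\longrightarrow
\begin{cases}(i+1,\;k),&\gamma>0,\\ (i+1,\;m_{i+1}+1-k),&\gamma<0.\end{cases}
\end{equation}
At most one arrow enters and at most one leaves each vertex. Hence each component $C$ of $\Gamma$ is a path, possibly a single vertex, or a cycle.

Given numbers $\phi\ge0$ on the arrows, let $X_\phi$ have the matrix elements $\sqrt\phi$ on the arrows and zero elsewhere. Then $V(X_\phi)=\sum_CE_C(\phi)$, where
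\begin{equation}\label{EC}
E_C(\phi)=\sum_j\Big(\frac s2\phi_j^2-\gamma\phi_j\phi_{j+1}-\beta\phi_j\Big).
\end{equation}
Here $j$ labels the successive arrows of $C$. On a path with $L$ vertices we set $\phi_0=\phi_L=0$.

\begin{lemma}\label{L1}
For any $X$, put the $k$-th largest eigenvalue of $A_i$ on the arrow leaving $(i,k)$, and call the result $\phi(X)$. Then $V(X)\ge\sum_CE_C(\phi(X))$. Consequently $\min V=\sum_C\min_{\phi\ge0}E_C$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_m$ denote ordered eigenvalues. For Hermitian $m\times m$ matrices, $\Tr HH'=\sum_{k,l}\lambda_k(H)\lambda_l(H')|U_{kl}|^2$ with $U$ unitary. The matrix $|U_{kl}|^2$ is an average of permutation matrices, so the rearrangement inequality gives the standard bounds
\begin{equation}\label{vN}
\sum_k\lambda_k(H)\lambda_{m+1-k}(H')\le\Tr HH'\le\sum_k\lambda_k(H)\lambda_k(H').
\end{equation}
Apply the upper bound to each $\Tr A_iB_{i-1}$ if $\gamma>0$, and the lower bound if $\gamma<0$. The resulting pairing of eigenvalues is (\ref{wiring}). The other terms of $V$ depend only on $\phi(X)$. This proves the inequality, and the configurations $X_\phi$ attain the minimum.
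\end{proof}

\subsection{Vacua of the Dirac operator}

The equation of motion is
\begin{equation}\label{EOM}
sXA-\gamma(AX+XB)=\beta X .
\end{equation}
Multiplying by $X^\dagger$ and taking the trace shows that $V=-\frac\beta2\Tr A$ on every solution.

\subsubsection{$\alpha+4\gamma>0$}

In this regime $s>2|\gamma|$, so there is a unique real $q$ with $q+q^{-1}=s/\gamma$ and $|q|<1$. It has the sign of $\gamma$. Solutions are assembled from two kinds of pieces.

\medskip\noindent\underline{Loop} (ACG phase). On subspaces of the same dimension at all sites, each $\omega_i$ is $\sqrt{\beta/\alpha}$ times a unitary map. The product of these unitaries around the ring is the Wilson line $W$.

\medskip\noindent\underline{String} (Chebyshev phase). There are orthonormal vectors $e_1,\dots,e_L$ at consecutive sites with $Xe_j=\sqrt{\phi_j}\,e_{j+1}$ and $X^\dagger e_1=Xe_L=0$, where
\begin{equation}\label{string}
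\phi_j=\frac\beta\alpha\Big(1-\frac{q^j+q^{L-j}}{1+q^L}\Big)
=\frac\beta\alpha\,\frac{(1-q^j)(1-q^{L-j})}{1+q^L}.
\end{equation}
This is the unique solution of $s\phi_j-\gamma(\phi_{j-1}+\phi_{j+1})=\beta$ with $\phi_0=\phi_L=0$, and it is positive for $0<j<L$. The length $L=1$ is allowed, and a string may wind around the ring several times. The inhomogeneous solution of \cite{DS} is the string with $L=N$.

\begin{lemma}[cf.\ \cite{Arn}]\label{L2}
Every solution of (\ref{EOM}) is an orthogonal sum of strings and a (possibly empty) loop. The operators $A,B$ commute, and their joint spectrum at each site determines the solution up to gauge transformations and the choice of $W$.
\end{lemma}

\begin{proof}
Multiplying (\ref{EOM}) by $X^\dagger$ gives $\gamma AB=sA^2-\gamma X^\dagger AX-\beta A$. The right side is Hermitian, so $[A,B]=0$.

Let $\Hs_i(a,b)$ be the joint eigenspace at site $i$, and define
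\[
\tau(a,b)=\big((sa-\beta)/\gamma-b,\;a\big).
\]
By (\ref{EOM}) and $BX=XA$, the operator $X$ maps $\Hs_i(a,b)$ into $\Hs_{i+1}(\tau(a,b))$. By the adjoint equations, $X^\dagger$ maps $\Hs_i(a,b)$ into $\Hs_{i-1}(\tau^{-1}(a,b))$. So for $a>0$ the first map is $\sqrt a$ times a unitary isomorphism. The eigenspaces therefore form open chains, running from $b=0$ to $a=0$, and closed chains.

An open chain is a sum of identical strings. A closed chain requires a periodic point of $\tau$. The linear part of $\tau$ has eigenvalues $q^{\pm1}$, so the only periodic point is $a=b=\beta/\alpha$, which gives the loop. All the unitaries can be gauged away except $W$.
\end{proof}

{\it Energy of a solution.} Summing (\ref{string}) over $j$ gives
\begin{equation}\label{energy}
V=-\frac{\beta^2}{2\alpha}\Big(\sum_im_i-\sum_{\rm strings}\chi(L)\Big),\qquad
\chi(L)=\frac{1+q}{1-q}\cdot\frac{1-q^L}{1+q^L}>0 .
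\end{equation}

\begin{theorem}\label{T1}
Let $\alpha+4\gamma>0$. Put the string (\ref{string}) on every path of $\Gamma$ and $\phi=\beta/\alpha$ on every cycle. This configuration is a global minimum of $V$, with energy (\ref{energy}). The global minima are exactly the configurations obtained from it by gauge transformations and changes of $W$.
\end{theorem}

\begin{proof}
Since $s>2|\gamma|$, each $E_C$ is strictly convex. The stated profile $\phi^*$ is stationary, so it is the unique minimizer of $\sum_CE_C$. By Lemma~\ref{L1}, $X_{\phi^*}$ is a vacuum. The energy does not depend on $W$.

Let $X$ be any vacuum. Then $\phi(X)=\phi^*$, and the relevant bound in (\ref{vN}) is an equality at every site. The matrices $A_i$ and $B_{i-1}$ commute by Lemma~\ref{L2}. Their joint eigenvalues must be paired in the same order for $\gamma>0$, and in opposite order for $\gamma<0$, since otherwise a transposition would strictly improve the trace. So $X$ and $X_{\phi^*}$ have the same joint spectra, and Lemma~\ref{L2} applies.
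\end{proof}

{\it Equal ranks.} Here $\Gamma$ has only cycles, so the ACG phase is the only vacuum for every $N$. In the model of \cite{DS}, the Chebyshev solution lies above it by $\Delta V_{III}=\beta^2\chi(N)/4\alpha$. For $N=4$,
\[
V_{III}^{\rm string}=-\frac{\beta^2(3\alpha+10)}{4(\alpha^2+4\alpha+2)},\qquad
V_{III}^{\rm string}-V_{III}^{\rm ACG}=\frac{\beta^2(\alpha+2)(\alpha+4)}{4\alpha(\alpha^2+4\alpha+2)}>0 .
\]
The $N=4$ string energy printed in \cite{DS} agrees with this once its denominator is squared. The level crossing at $\alpha=(\sqrt{73}-5)/3$ then disappears.

{\it Unequal ranks.} For $\gamma>0$ the loop has rank $\min_im_i$. For each $k>\min_im_i$ there is one string on every connected arc of $\{i:m_i\ge k\}$. For $\gamma<0$ the geometry can be quite different. If $N$ is even and the ranks are $(m-1,m,\dots,m)$, one turn of (\ref{wiring}) takes $(1,k)$ to $(1,k+1)$. The vacuum is then a single helical string with $Nm-1$ sites.

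{\it Unbroken group.} A gauge transformation fixing $X$ preserves the spaces $\Hs_i(a,b)$, and on each chain it is determined by its action on one of them. The unbroken group is therefore $Z(W)\times\prod_IU(n_I)$. Here $Z(W)$ is the centralizer of $W$, and $n_I$ counts the strings with a given first site and length.

{\it Gauge boson masses.} In units of a common squared gauge coupling, the mass term of a Hermitian gauge field $\mathcal A$ is $\|[X,\mathcal A]\|^2$. On an open chain with $\gamma>0$ it can be diagonalized in the limit $\alpha\to0$. There $\phi_j\to\beta j(L-j)/2\gamma$, so on each string $X=\sqrt{\beta/2\gamma}\,J_+$ in the spin $(L-1)/2$ representation. The mass operator is $(\beta/2\gamma)(\mathbf J^2-J_3^2)$ in the adjoint action. Two overlapping vacuum strings of lengths $L\ge L'$, with midpoints a distance $d$ apart, thus give
\[
M^2=\frac\beta{2\gamma}\big(k(k+1)-d^2\big),\qquad k=\frac{L-L'}2,\ \frac{L-L'}2+1,\ \dots,\ \frac{L+L'}2-1 .
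\]
For one string this is the axially symmetric part of the fuzzy sphere spectrum \cite{Mad}.

\subsubsection{$\alpha+4\gamma<0$}

Now $\gamma<0$ and $s=2|\gamma|\cos\theta$ with $0<\theta<\pi/2$. Two kinds of strings matter.

\medskip\noindent\underline{Dimer}. This is a string with two sites and $\phi=\beta/s$. Its energy per site is $-\beta^2/4s$.

\medskip\noindent\underline{Kink}. For odd $\ell$ with $\ell\theta<\pi$, Eq.~(\ref{string}) with $L=\ell$ and $q=-e^{i\theta}$ reads
\begin{equation}\label{kink}
\phi_j=\frac\beta\alpha\Big(1-(-1)^j\,\frac{\sin((\ell/2-j)\theta)}{\sin(\ell\theta/2)}\Big),
\end{equation}
which is positive for $0<j<\ell$. In this case $\chi(\ell)=\tan\frac\theta2\cot\frac{\ell\theta}2$. Using $\alpha/s=1+1/\cos\theta$, the energy of the kink is $-\ell\beta^2/4s+w(\ell)$, where
\[
w(\ell)=\frac{\beta^2}{2\alpha}\tan\frac\theta2\,\Big(\cot\frac{\ell\theta}2+\frac\ell2\tan\theta\Big)>0 .
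\]
It is a compactly supported analogue of the soliton of a dimerized chain \cite{SSH}.

\begin{theorem}\label{T2}
Let $\alpha+4\gamma<0$. A global minimum of $V$ is obtained by filling each component $C$ of $\Gamma$, with $L$ vertices, as follows.
\begin{enumerate}
\item[(a)] If $L$ is even, use $L/2$ dimers. Then $\min E_C=-L\beta^2/4s$.
\item[(b)] If $C$ is an odd cycle and $L\theta<\pi$, use $\phi=\beta/\alpha$. Then $\min E_C=-L\beta^2/2\alpha$.
\item[(c)] Otherwise let $\ell_*$ be the largest odd integer with $\ell_*\le L$ and $\ell_*\theta<\pi$. Use one kink of length $\ell_*$ and dimers on the remaining vertices. Then $\min E_C=-L\beta^2/4s+w(\ell_*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L1} it suffices to minimize $E_C$. Let $\phi_{\rm in},\phi_{\rm out}$ be the values on the two arrows at a vertex, taken as zero for a missing arrow. The excess energy is
\begin{equation}\label{sos}
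E_C+\frac{L\beta^2}{4s}=\sum_{\rm vertices}\Big[\frac s4\Big(\phi_{\rm in}+\phi_{\rm out}-\frac\beta s\Big)^2
+\Big(|\gamma|-\frac s2\Big)\phi_{\rm in}\phi_{\rm out}\Big].
\end{equation}
Every term is nonnegative, and all vanish exactly on dimer coverings. This proves (a).

On a path with $n\ge2$ vertices, and also on a cycle with an odd number $n$ of vertices, the least eigenvalue of the Hessian of (\ref{EC}) is
\begin{equation}\label{least}
2|\gamma|\big(\cos\theta-\cos(\pi/n)\big).
\end{equation}
So the energy is strictly convex precisely when $n\theta<\pi$. This proves (b). It also shows that a kink minimizes the energy on a path of its own length. A shorter kink completed by dimers is a competitor on that path, so $w(\ell)\ge w(\ell_*)$ for odd $\ell\le\ell_*$.

For (c), choose a minimizer with the fewest nonzero arrows. The Hessian restricted to its support is positive semidefinite. It has no null vector: moving along one, with a suitable sign, would preserve the energy until another $\phi_j$ vanished. By (\ref{least}) the support is then not a whole cycle. It divides the vertices into paths whose lengths $n$ satisfy $n\theta<\pi$, isolated vertices included. Since $L$ is odd, one of these has odd length $\ell\le\ell_*$. It contributes at least $w(\ell)\ge w(\ell_*)$ to (\ref{sos}), and the others contribute at least zero. The stated configuration attains this bound.
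\end{proof}

The vacuum energy is continuous in the couplings, so it is also determined at $\alpha+4\gamma=0$.

{\it Condition for the ACG phase.} For equal ranks $m$, the graph $\Gamma$ contains an even cycle unless $m=1$ and $N$ is odd. Theorems~\ref{T1} and \ref{T2} and Eq.~(\ref{least}) show that the ACG phase is a vacuum if and only if
\begin{equation}\label{cond}
\begin{cases}
\alpha+4\gamma\cos^2(\pi/2N)\ge0,&m=1\text{ and $N$ odd},\\
\alpha+4\gamma\ge0,&\text{otherwise}.
\end{cases}
\end{equation}
When (\ref{cond}) fails, the $U(1)^N$ model breaks translations spontaneously. For odd $N$ its kink loses two sites each time $\theta$ increases through $\pi/(N-2),\dots,\pi/5,\pi/3$.

\section{Stability of classical solutions}

\subsection{Tachyons on cyclic groups}

Let $\alpha+4\gamma>0$ and let $X$ be any solution. Diagonalize $W$, so that the loop splits into loops of rank one, and unroll the ring to $\Z$. A string becomes a family of intervals differing by multiples of $N$. A rank-one loop becomes the whole line, with endpoints $\pm\infty$. Call these intervals and lines {\it tracks}.

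Two tracks $[p,r]$ and $[p',r']$ {\it cross} if $p<p'\le r+1\le r'$. They are {\it nested} if $p<p'\le r'<r$. Their {\it overlap} is the number of common sites, which is zero when $p'=r+1$. Pairs of tracks are counted up to a common shift by a multiple of $N$.

\begin{theorem}\label{T3}
The Hessian of $V$ at $X$ has exactly $2\nu$ negative eigenvalues as a real quadratic form. For $\gamma>0$, $\nu$ is the number of crossing pairs. For $\gamma<0$, $\nu$ is the number of crossing pairs with even overlap plus the number of nested pairs with odd overlap. The zero modes are spanned by gauge transformations and variations of $W$.
\end{theorem}

\begin{proof}
Use an orthonormal basis adapted to the strings and rank-one loops. A basis vector $e$ has joint eigenvalues $(a_e,b_e)$. It has a successor $e^+$ if $a_e>0$ and a predecessor $e^-$ if $b_e>0$. Put $\delta A=X^\dagger Y+Y^\dagger X$ and $\delta B=XY^\dagger+YX^\dagger$. The quadratic part of $V(X+Y)$ is
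\begin{equation}\label{Q}
Q=\frac s4\big(\|\delta A\|^2+\|\delta B\|^2\big)-\gamma\Tr\delta A\,\delta B+\sum_{e,f}\kappa_{fe}|Y_{fe}|^2,
\end{equation}
where $\kappa_{fe}=\frac s2(a_e+b_f)-\gamma(b_e+a_f)-\beta$.

The entry $Y_{fe}$ enters $\delta A$ only on the pair $\{f^-,e\}$, and $\delta B$ only on the pair $\{f,e^+\}$. Define a {\it ladder} to be a maximal sequence of same-site pairs $\{e_j,f_j\}$, its rungs, with $e_{j+1}=e_j^+$ and $f_{j+1}=f_j^+$. Then $Q$ is a direct sum over ladders and over the isolated entries, for which neither $e^+$ nor $f^-$ exists.

\smallskip\noindent\underline{Isolated entries}. These correspond to crossings of overlap zero. Their coefficient is $-\gamma(b_e+a_f)-\beta$, which is negative if $\gamma>0$. If $\gamma<0$, the string equation gives $\phi_j\le\beta/s$, so the coefficient is at most $\beta(2|\gamma|/s-1)<0$. Each is one complex tachyon.

\smallskip\noindent\underline{Ladders with equal joint eigenvalues}. As $\tau$ is invertible, equality on one rung implies equality on all. Together these ladders give the fluctuations $Y=XZ$, with $Z$ acting within the spaces $\Hs_i(a,b)$, $a>0$. On them $\kappa=0$ by the equation of motion. Since $s>2|\gamma|$, we get $Q\ge0$, with equality only when $\delta A=\delta B=0$, that is, $Z^\dagger=-Z$. Such fluctuations vary the unitaries of Lemma~\ref{L2}, so they are gauge or Wilson line modes.

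\smallskip\noindent\underline{Other ladders}. Such a ladder is the overlap of two tracks and has finitely many rungs $j=1,\dots,n$. A Wilson phase can be absorbed into the basis rung by rung. Put
\[
\Delta_0=b_{e_1}-b_{f_1},\qquad\Delta_j=a_{e_j}-a_{f_j},\qquad\sigma=\operatorname{sign}\gamma .
\]
Subtracting the equations of the two tracks gives $\gamma(\Delta_{j-1}+\Delta_{j+1})=s\Delta_j$ for $0<j<n$. Hence $\sigma^j\Delta_j=c_1|q|^j+c_2|q|^{-j}$ with $(c_1,c_2)\ne(0,0)$. This sequence has at most one zero and changes sign at most once. It changes sign exactly when
\begin{equation}\label{sign}
\sigma^n\Delta_0\Delta_n<0 .
\end{equation}
The product $\Delta_0\Delta_n$ is negative for crossing tracks, positive for nested tracks, and zero if the tracks have the same first or the same last site. So it remains to show that the ladder has one complex tachyon when (\ref{sign}) holds, none otherwise, and only gauge zero modes.

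Consider $X\to e^{K'}Xe^{-K}$, with $K,K'$ anti-Hermitian and supported on the rungs. Write $k_j=K_{e_jf_j}$ and $k_j'=K'_{e_jf_j}$. The transformation conjugates $A$ by $e^K$ and $B$ by $e^{K'}$, so only $\Tr AB$ changes. As $[A,B]=0$, its change to second order is $\frac12\Tr([R,[R,A]]B)$ with $R=K-K'$. Since $X$ is stationary, this gives
\begin{equation}\label{diag}
Q(K'X-XK)=\sum_{j=1}^n\gamma\,\Delta_{j-1}\Delta_j\,|k_j-k'_j|^2 .
\end{equation}
Between rungs $j$ and $j+1$ the two fluctuation variables are
\[
z_j:=Y_{e_{j+1}f_j}=\sqrt{a_{f_j}}\,k'_{j+1}-\sqrt{a_{e_j}}\,k_j,\qquad
y_j:=\overline{Y_{f_{j+1}e_j}}=\sqrt{a_{f_j}}\,k_j-\sqrt{a_{e_j}}\,k'_{j+1}.
\]
This substitution has determinant $\pm\Delta_j$. If $\Delta_0\ne0$ there is one more variable at the left end, a nonzero multiple of $k_1'$. If $\Delta_0=0$ there is none, and $k_1'$ acts trivially. The same holds at the right end for $\Delta_n$ and $k_n$.

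Suppose $\Delta_j\ne0$ for $0<j<n$. Then (\ref{diag}) covers all fluctuations of the ladder. It has one negative coefficient if (\ref{sign}) holds and none otherwise. A zero mode can be written with $K=K'$, by choosing the trivially acting parameter if there is one. It is therefore a gauge mode.

Suppose instead that $\Delta_j=0$ for some $0<j<n$. Then $\Delta_{j+1}=-\Delta_{j-1}\neq0$ and (\ref{sign}) holds. The matrices $\delta A,\delta B$ contain $y_j,z_j$ only through $u=y_j+z_j$. By the equation of motion, the corresponding $\kappa$ terms are
\[
\gamma\Delta_{j+1}\big(|y_j|^2-|z_j|^2\big)=\gamma\Delta_{j+1}\operatorname{Re}(\bar uu'),\qquad u'=y_j-z_j .
\]
A linear shift of $u'$ absorbs every other term containing $u$. Thus $Q$ is the direct sum of a real form of signature $(2,2)$ and its restriction to $y_j=z_j=0$. That restriction is (\ref{diag}) with $k_j=k'_{j+1}=0$. It is nonnegative and has $n$ complex zero modes.

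The gauge modes $[K,X]$ already supply $n$ independent zero modes. Indeed, if $[K,X]=0$ then $K$ commutes with $A$ and $B$, and so vanishes on every rung. Hence there are no others.
\end{proof}

For example, the solution of \cite{DS} is the track $[0,N-1]$, which crosses its translate $[N,2N-1]$. It has exactly one complex tachyon for every $N$ and every $\alpha>0$, so it is not metastable either.

\subsection{False vacua on arbitrary graphs}

Now take any finite oriented graph, with a group $U(m_v)$ at each site $v$ and a matrix $\omega_i$ on each link $i$. Keep the notation $A_i=\omega_i^\dagger\omega_i$, $B_i=\omega_i\omega_i^\dagger$. For fixed nonzero real weights put
\[
M_v=\sum_{i\ {\rm leaving}\ v}c_iA_i+\sum_{i\ {\rm entering}\ v}c_i'B_i .
\]

\begin{theorem}\label{T4}
Let $V=\Phi((M_v),(A_i))$, where $\Phi$ is a convex $C^1$ function of Hermitian matrices, invariant under a separate unitary conjugation of each argument. Then every local minimum of $V$, as a function of the link fields, is a global minimum.
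\end{theorem}

This allows site-dependent couplings and convex multi-trace terms, but not plaquette terms.

We use one published result \cite[Theorems 2.2 and 4.2]{Knop}. Let a compact connected group act on a connected symplectic manifold with a proper moment map. Then the induced map to the positive Weyl chamber has convex image and is open onto that image.

Apply this to $T^*U(m)^d$, with $U(m)^d$ acting on the right and $U(m)$ acting diagonally on the left. The moment map $(g_j,H_j)\mapsto((-g_j^{-1}H_jg_j),\sum_jH_j)$ is proper. It follows that the map
\begin{equation}\label{horn}
(H_1,\dots,H_d)\longmapsto\Big(\lambda(H_1),\dots,\lambda(H_d),\lambda\big(\textstyle\sum_jc_jH_j\big)\Big)
\end{equation}
on Hermitian matrices has convex image and is open onto it. Nonzero weights are allowed because $\lambda(cH)$ is an invertible linear function of $\lambda(H)$.

A convex function composed with an open map has no false minima. This principle is used in \cite{MNSV}, and related convexity results are in \cite{Lane}. It does not suffice here, because $\omega\mapsto(\omega^\dagger\omega,\omega\omega^\dagger)$ is not open onto its image. For example, with Pauli matrices $\sigma_1,\sigma_3$, no $\omega$ close to the identity gives $(1+\epsilon\sigma_3,1+\epsilon\sigma_1)$. Steps 1 and 3 below deal with such degenerate singular values.

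\begin{proof}
Regard $\Phi((M_v),(A_i))$ as a function $\widetilde V(A,B)$ of independent Hermitian matrices $A_i,B_i$. Let $\omega$ be a local minimum. Let $G_i,G_i'$ be the gradients of $\widetilde V$ with respect to $A_i,B_i$ at that point. Stationarity means $\omega_iG_i+G_i'\omega_i=0$.

\smallskip\noindent\underline{Step 1: the gradient is scalar on each positive eigenspace.} Fix a link and drop its label. Let $a>0$ be an eigenvalue of $A$ with projector $P$. The corresponding projector of $B$ is $P'=\omega P\omega^\dagger/a$.

Let $u$ be a unitary close to $1$ that acts only on the range of $P$. Replacing $\omega$ by $\omega u$ changes neither $A$ nor $B$. The new point is therefore also a local minimum, with the same gradients. Its stationarity gives $\omega[u,G]=0$, and hence $[u,PGP]=0$. This holds for all such $u$. Using $G'\omega=-\omega G$, we obtain
\begin{equation}\label{scalar}
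PGP=\mu P,\qquad P'G'P'=-\mu P'
\end{equation}
for some real $\mu$.

\smallskip\noindent\underline{Step 2: descent of the eigenvalues.} Suppose another configuration has energy $V(\omega)-\delta$, with $\delta>0$. Let $\Lambda$ and $\Lambda'$ list the ordered eigenvalues of all $A_i,B_i,M_v$ in the two configurations.

Each $A_i$ and each $B_i$ belongs to exactly one site, so (\ref{horn}) can be applied site by site. It gives matrices $(A^\epsilon,B^\epsilon)$ with eigenvalue list $(1-\epsilon)\Lambda+\epsilon\Lambda'$, which tend to $(A,B)$ as $\epsilon\downarrow0$. The matrices $A_i^\epsilon,B_i^\epsilon$ are positive semidefinite and have the same nonzero eigenvalues. Invariance and convexity of $\Phi$ give
\[
\widetilde V(A^\epsilon,B^\epsilon)\le V(\omega)-\epsilon\delta .
\]

\smallskip\noindent\underline{Step 3: restoring degeneracies.} On each link, a positive eigenvalue $a$ has split into a cluster of width $O(\epsilon)$. Its spectral projectors satisfy $P^\epsilon\to P$ and $P'^\epsilon\to P'$. Replace the eigenvalues of the cluster by their mean $a^\epsilon$, in both $A^\epsilon$ and $B^\epsilon$.

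The change $D$ in $A^\epsilon$ is $O(\epsilon)$, traceless, and supported on the range of $P^\epsilon$. By (\ref{scalar}),
\[
\Tr GD=\Tr\big[(P^\epsilon GP^\epsilon-\mu P^\epsilon)D\big]=o(\epsilon).
\]
The same holds for $B^\epsilon$. Since $\widetilde V$ is $C^1$, averaging all the positive clusters changes it by $o(\epsilon)$.

\smallskip\noindent\underline{Step 4: return to link fields.} Let $R_a$ and $S_a$ be the partial isometries in the polar decompositions of $P^\epsilon P$ and $P'^\epsilon P'$. They tend to $P$ and $P'$. On each link set
\[
\omega^\epsilon=\sum_{a>0}\sqrt{a^\epsilon/a}\;S_a\,\omega\,R_a^\dagger+\zeta .
\]
Here $\zeta$ is chosen so that $\zeta^\dagger\zeta$ and $\zeta\zeta^\dagger$ are the parts of $A^\epsilon$ and $B^\epsilon$ in the cluster at zero. These parts have the same nonzero eigenvalues, so $\zeta$ exists, and $\|\zeta\|=O(\sqrt\epsilon)$.

The fields $\omega^\epsilon$ tend to $\omega$ and reproduce the averaged matrices of Step 3. Hence $V(\omega^\epsilon)\le V(\omega)-\epsilon\delta+o(\epsilon)$, which contradicts local minimality.
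\end{proof}

{\it Application to the ring.} The potential (\ref{V}) can be written in two ways:
\begin{align*}
V&=\frac\gamma2\Tr(A-B)^2+\frac\alpha2\Tr A^2-\beta\Tr A\\
&=-\frac\gamma2\Tr(A+B)^2+\frac{\alpha+4\gamma}2\Tr A^2-\beta\Tr A .
\end{align*}
Theorem~\ref{T4} applies to the first form if $\gamma>0$, and to the second if $-\alpha/4\le\gamma<0$. So for $\alpha+4\gamma\ge0$ there is no false vacuum, whatever $N$ and the ranks.

{\it Sharpness.} Let $\alpha+4\gamma<0$, and let $\ell$ be the largest odd integer with $\ell\theta<\pi$. Take $U(1)^N$ with $N=2(\ell+4)$. Fill each half of the ring with a dimer, a kink of length $\ell$ and another dimer. Set the two joining links to zero.

By Theorem~\ref{T2}, each half minimizes the energy of its own path. Each joining link lies between two dimers, so there $\partial V/\partial\phi=\beta(2|\gamma|/s-1)>0$. This derivative stays positive nearby. Any nearby configuration thus has at least the energy it has with the joining links set to zero, which is at least that of the original one. The configuration is a local minimum, and it lies $2w(\ell)>0$ above the dimer vacuum.

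\section{Conclusion}

The classical symmetry breaking pattern of the noncommutative Yang--Mills potential on $\Z_N$ is governed by the graph $\Gamma$ and the sign of $\alpha+4\gamma$. When this sign is positive, the vacuum consists of ACG loops and Chebyshev strings. It is unique up to gauge transformations and the Wilson line, all its other scalar modes are massive, and no false vacuum exists. Strings appear in it exactly when the ranks are unequal, so the original abelian model stays in the ACG phase for all $\alpha,\beta>0$. When the sign is negative, dimers and kinks replace the ACG phase according to (\ref{cond}), and false vacua can occur. In that regime we have given the exact vacuum energy and a vacuum, but not a list of all degenerate vacua. Quantum corrections, which can lift the Wilson line degeneracy, have not been included.

\end{document}
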